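# A short proof of the Gray–Malheiro theorems on finite derivation type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gray and Malheiro proved that finite derivation type (FDT) passes from a monoid to its subgroups of finite translational index. They also proved that a regular monoid with finitely many left and right ideals has FDT if and only if its maximal subgroups do. We give a short proof of both theorems. The new observation is that, for such a regular monoid, finitely many homotopy relations make the fundamental groups of the Squier complex abelian. What remains is a brief computation with modules.

## 1. Introduction

Let $G$ be a subgroup of a monoid $M$; its identity need not be that of $M$. A *coset* of $G$ is a set $Gs$ such that $Gss'=G$ for some $s'\in M$. The number of cosets is the *translational index* of $G$. The two main theorems of Gray and Malheiro [5] concern Squier's property FDT [19].

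**Theorem A.** *If a monoid has FDT, then so does each of its subgroups of finite translational index.*

**Theorem B.** *A regular monoid with finitely many left and right ideals has FDT if and only if all its maximal subgroups have FDT.*

**Previous work.** Ruškuc [18] proved the analogues for finite presentability, and Steinberg [20] gave a topological proof of the first of these for inverse semigroups.

In [5], Theorem A is proved by rewriting derivations back and forth between two presentations. Gray, Malheiro and Pride extended that method to Schützenberger groups [7]. They also showed that the Schützenberger group version of Theorem B fails without regularity [6].

The hard part of [5] is the "if" direction of Theorem B. It uses induction on $\mathcal J$-classes, Rees coordinates, thirteen families of relations and seven families of homotopy relations, followed by a confluence analysis in eleven lemmas. I know of no other proof.

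**What is new.** We deduce Theorems A and B from three independent propositions, with no ideal extensions and no analysis of overlapping relations. The key step is Proposition 2. It also yields a homological characterisation, condition (c) below, which appears to be new.

**Theorem C.** *For a regular monoid $M$ with finitely many left and right ideals, the following are equivalent:*

- (a) *$M$ has FDT;*
- (b) *every maximal subgroup of $M$ is finitely presented and of type $\mathrm{FP}_3$;*
- (c) *$M$ is finitely presented and of type bi-$\mathrm{FP}_3$.*

*When they hold, every finite presentation of $M$ has a finite homotopy base.*

For general monoids, (c) does not imply (a) [12, 16].

No result of [5] is used. Besides textbook material we need two older results, (K1) and (K2) below, and Appendix A gives short proofs of both. Appendix B, which the theorems do not need, gives an explicit homotopy base for an arbitrary subgroup. The auxiliary theorem of [5] on ideal extensions is bypassed rather than reproved.

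## 2. Background

**The Squier complex.** Let $\langle A\mid\Omega\rangle$ be a monoid presentation of $M$, with relations $\rho_+=\rho_-$ indexed by $\rho\in\Omega$. Write $1$ for the empty word and $\bar w$ for the element represented by a word $w$.

The Squier complex $D$ has vertex set $A^*$ and edges $u\rho v\colon u\rho_+v\to u\rho_-v$. Words act on it on both sides, and we write this action by juxtaposition. Paths may traverse edges in either direction, and are composed from left to right with $\circ$. The 2-cells are squares imposing the *interchange law*

$$pv\circ u'q\;\simeq\;uq\circ pv'\qquad(p\colon u\to u',\ \ q\colon v\to v')\tag{1}$$

for edges $p,q$, and hence for all paths. The components of $D$ correspond to the elements of $M$. We write $\bar p$ for the element represented by the vertices of a path $p$.

Given a set $X$ of closed paths, form $D_X$ by attaching a 2-cell along every $uxv$ with $x\in X$ and $u,v\in A^*$. Homotopy of paths in $D_X$ is the "homotopy relation generated by $X$" of [5]. The set $X$ is a *homotopy base* if every component of $D_X$ is simply connected. The monoid has *FDT* if some finite presentation has a finite homotopy base.

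**Modules.** A module is of type $\mathrm{FP}_n$ if it has a projective resolution that is finitely generated in degrees $\le n$. A group $G$ is of type $\mathrm{FP}_n$ if the trivial $\mathbb ZG$-module $\mathbb Z$ is. Put $\Lambda=\mathbb ZM$. Then $M$ is of type *bi-$\mathrm{FP}_n$* if $\Lambda$ is of type $\mathrm{FP}_n$ as a $\Lambda$-bimodule. Unadorned tensor products are over $\mathbb Z$. We use two standard facts ([1, §1], [2, VIII.4]).

**(F1)** Type $\mathrm{FP}_n$ is closed under extensions. If $V_n\to\dots\to V_0\to V\to0$ is exact and all $V_i$ are of type $\mathrm{FP}_n$, then so is $V$.

**(F2)** If $V$ is of type $\mathrm{FP}_3$ and $0\to K\to P_2\to P_1\to P_0\to V\to0$ is exact with the $P_i$ finitely generated projective, then $K$ is finitely generated.

**Green's relations.** Suppose that $M$ is regular with finitely many left and right ideals. Then there are finitely many $\mathcal L$- and $\mathcal R$-classes, and each contains an idempotent. We recall two further facts.

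**(G1)** If $xy\mathrel{\mathcal J}x$, then $xy\mathrel{\mathcal R}x$, and dually. Consequently $\mathcal J=\mathcal D$.

Indeed, write $x=uxt$ with $t\in yM$, choose $n$ with $xt^nM=xt^{n+1}M$, and multiply on the left by $u^n$. This gives $xM=xtM\subseteq xyM$.

**(G2)** Let $L,R,J$ be the $\mathcal L$-, $\mathcal R$- and $\mathcal J$-classes of an idempotent. The maximal subgroup $G=L\cap R$ acts freely on the right of $L$ and on the left of $R$, with the $\mathcal H$-classes as orbits. Multiplication $L\times R\to J$ is onto, and its fibres are the orbits of the action $(l,r)g=(lg,g^{-1}r)$.

This follows from Green's lemma [10, Ch. 2], by which each $l\in L$ maps $R$ bijectively onto the $\mathcal R$-class of $l$.

**Two known results.**

**(K1)** (Ruškuc [18, Theorem 4.1].) *A regular monoid with finitely many left and right ideals is finitely presented if all its maximal subgroups are.*

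**(K2)** (Pride [15], Guba–Sapir [9], Kobayashi–Otto [11].) *For any presentation of any monoid there is an exact sequence of bimodules*

$$0\to H_1(D)\to\Lambda\Omega\Lambda\to\Lambda A\Lambda\to\Lambda\otimes\Lambda\to\Lambda\to0 .$$

*Here $\Lambda\Omega\Lambda$ and $\Lambda A\Lambda$ are the free bimodules on $\Omega$ and $A$, and the map on $H_1(D)$ is induced by $u\rho v\mapsto\bar u\rho\bar v$.*

## 3. From a monoid to a subgroup

We run the usual proof that FDT implies $\mathrm{FP}_3$ [3, 13, 15] inside a single $\mathcal R$-class, using a Schützenberger complex as in [20].

Let $M=\langle A\mid\Omega\rangle$ be any monoid, $G$ a subgroup with identity $e$, and $R$ the $\mathcal R$-class of $e$. Each $r\in R$ satisfies $er=r$ and $e\in rM$, so $G$ acts freely on the left of $R$. The orbits are exactly the cosets of $G$: each orbit is clearly a coset, and if $Gss'=G$, then $es\in R$ and $Gs=Ges$.

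Define a 2-complex $Y$ with vertex set $R$ as follows. There is an edge $(r,a)\colon r\to r\bar a$ whenever $a\in A$ and $r,r\bar a\in R$. If $r,r\bar w\in R$, then $r\bar u\in R$ for every prefix $u$ of $w$, so $w$ labels a path $(r,w)$ starting at $r$. Whenever $r,r\bar\rho\in R$, attach a 2-cell $(r,\rho)$ along $(r,\rho_+)\circ(r,\rho_-)^{-1}$. The group $G$ permutes the cells of $Y$ freely.

For $r\in R$ and a path $p$ in $D$ with $r\bar p\in R$, define a cellular chain $c_r(p)\in C_2(Y)$ by setting $c_r(u\rho v)=(r\bar u,\rho)$ and summing with signs along $p$. Whenever the left sides are defined,

$$c_r(upv)=c_{r\bar u}(p),\qquad \partial c_r(p)=(r,w)-(r,w')\quad\text{for } p\colon w\to w'.\tag{2}$$

**Proposition 1.** *The complex $Y$ is simply connected. If $X$ is a homotopy base, then $H_2(Y)$ is spanned by the cycles $c_r(x)$ with $x\in X$ and $r,r\bar x\in R$. In particular, if $M$ has FDT and $G$ has finite translational index, then $G$ is finitely presented and of type $\mathrm{FP}_3$.*

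*Proof.* Choose a word $\hat r$ representing each $r\in R$. Then $t_r=(e,\hat r)$ is a path from $e$ to $r$. The 2-cells ensure that words representing the same element of $R$ label homotopic paths from $e$. Hence every edge satisfies $(r,a)\simeq t_r^{-1}\circ t_{r\bar a}$. Every closed path therefore telescopes, and $Y$ is simply connected.

Let $K$ be the span of the cycles $c_r(x)$. By (2), $c_e$ takes the same value on the two sides of (1), and it sends each $uxv$ into $K$. Since $X$ is a homotopy base, $c_e(p)\in K$ for every closed path $p$ with $\bar p\in R$. So for a word $w$ representing $r\in R$ we may define

$$\gamma(w)=c_e(\text{any path from }w\text{ to }\hat r)\in C_2(Y)/K.$$

Define $\sigma\colon C_1(Y)\to C_2(Y)/K$ on edges by $\sigma(r,a)=\gamma(\hat ra)$. If $\bar w=r$, passing from $wa$ to $\hat ra$ shows that $\gamma(wa)=\gamma(w)+\sigma(r,a)$. As $\gamma(\hat r)=0$, induction gives $\sigma(r,u)=\gamma(\hat ru)$ for every path $(r,u)$. Thus

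$$\sigma\partial(r,\rho)=\gamma(\hat r\rho_+)-\gamma(\hat r\rho_-)=(r,\rho)+K.$$

So $\sigma\partial$ is the quotient map, and every 2-cycle lies in $K$.

If $A$, $\Omega$, $X$ and $G\backslash R$ are finite, then $G$ is the fundamental group of the finite complex $G\backslash Y$. Also $K$ is a finitely generated $\mathbb ZG$-module, because $gc_r(x)=c_{gr}(x)$. The exact sequence

$$0\to K\to C_2(Y)\to C_1(Y)\to C_0(Y)\to\mathbb Z\to0$$

shows that $G$ is of type $\mathrm{FP}_3$. ∎

## 4. Making the fundamental groups abelian

**Proposition 2.** *Let $\langle A\mid\Omega\rangle$ be a finite presentation of a regular monoid $M$ with finitely many left and right ideals. There is a finite set $X$ of closed paths such that every component of $D_X$ has abelian fundamental group.*

The idea is that of Eckmann and Hilton. In a word $ww'w$ representing $\bar w$, loops acting on the first copy of $w$ commute with loops acting on the last. We arrange that every loop is of both kinds, by sweeping an idempotent across words.

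*Proof.* Choose a finite set $E$ of words, including $1$, which represent one idempotent generator of each principal right ideal. For $w\in A^*$ and $f\in E$, let $w*f$ be the member of $E$ that generates $\overline{wf}M$. This is an action of $A^*$ on $E$ which factors through $M$. The words $wf$ and $(w*f)wf$ represent the same element.

*The sweep.* We define words $[w,f]$ and paths

$$\theta(w,f)\colon\ wf\longrightarrow(w*f)[w,f].$$

For $w=1$, both are empty. For a letter $a$, put $[a,f]=(a*f)af$ and let $\theta(a,f)$ be any path with the required ends. Longer words are treated letter by letter from right to left, so that

$$[uv,f]=[u,v*f]\,[v,f],\qquad\theta(uv,f)=u\,\theta(v,f)\circ\theta(u,v*f)\,[v,f].\tag{3}$$

For every $w$, including the empty word,

$$[w,f]f\ \text{ begins with the word }w*f\text{ and represents }\overline{wf}.\tag{4}$$

The first assertion is immediate. It gives $[w,f]f=(w*f)[w,f]f=wff=wf$ in $M$, which is the second.

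*The new cells.* Let $\rho\in\Omega$ and $f\in E$, and put $g=\rho_+*f=\rho_-*f$. By (4) we can choose a path $q_{\rho,f}\colon[\rho_+,f]f\to[\rho_-,f]f$. Put into $X$ the closed path that imposes

$$\rho ff\circ\theta(\rho_-,f)f\;\simeq\;\theta(\rho_+,f)f\circ g\,q_{\rho,f}.\tag{5}$$

*Their effect.* Consider any edge $u\rho v$. Put $f=v*1$, $g=\rho_\pm*f$ and $h=u*g$. By (4) we may write $[v,1]=fy$. By (3), the paths $\theta(u\rho_\pm v,1)$ are the rows of the diagram

$$\begin{array}{ccccccc}
u\rho_+v&\to&u\rho_+ffy&\to&ug[\rho_+,f]fy&\to&h[u,g][\rho_+,f]fy\\
\downarrow&&\downarrow&&\downarrow&&\downarrow\\
u\rho_-v&\to&u\rho_-ffy&\to&ug[\rho_-,f]fy&\to&h[u,g][\rho_-,f]fy .
\end{array}$$

The first two vertical arrows apply $\rho$, and the last two apply $q_{\rho,f}$. In $D_X$ the outer squares commute up to homotopy by (1), and the middle square by (5). The last vertical arrow leaves the prefix $h$ untouched. Moreover, $h=(u\rho_\pm v)*1$ depends only on the component containing the edge.

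Now fix a word $w$, and put $s=\bar w$ and $h=w*1$. Stacking these diagrams along a loop $p$ at $w$ gives

$$p\simeq\theta(w,1)\circ hq\circ\theta(w,1)^{-1}$$

for some loop $q$ at $[w,1]$. That word represents $s$, by (4). Hence left multiplication by $h$, as a map from the component of $s$ in $D_X$ to itself, is surjective on $\pi_1$. This property does not depend on the base point. By (1), it also holds for any other word representing $\bar h$.

*Conclusion.* Add to $X$ the finitely many closed paths given by the left–right dual construction. There is then an idempotent $\bar k$ with $M\bar k=Ms$ such that right multiplication by any word representing $\bar k$ is surjective on $\pi_1$ of the same component.

Choose $t\in M$ with $sts=s$, and a word $w'$ representing $\bar k t\bar h$. Then

$$\overline{ww'}=st\bar h=\bar h,\qquad\overline{w'w}=\bar kts=\bar k,\qquad\overline{ww'w}=s.$$

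So both homomorphisms $p\mapsto ww'p$ and $p\mapsto pw'w$ map $\pi_1(D_X,w)$ onto $\pi_1(D_X,ww'w)$. Their images commute by (1). This group is therefore abelian. ∎

## 5. The bimodule $\mathbb ZM$

The filtrations used below are familiar from the representation theory of finite regular monoids [14, 17]. For completely simple semigroups, the conclusion is contained in a theorem of Gray and Pride [8, Theorem 10].

**Proposition 3.** *Let $M$ be a regular monoid with finitely many left and right ideals. If all its maximal subgroups are of type $\mathrm{FP}_n$, then $M$ is of type bi-$\mathrm{FP}_n$.*

*Proof.* For an $\mathcal L$-class $L$, make $\mathbb ZL$ a left $\Lambda$-module by declaring products that leave $L$ to be zero. In the same way, $\mathcal R$-classes give right modules $\mathbb ZR$, and $\mathcal J$-classes give bimodules $\mathbb ZJ$.

Let $e\in L$ be idempotent. Then $\mathbb ZL$ is a quotient of the cyclic projective module $\Lambda e$. The kernel $\mathbb Z[Me\setminus L]$ has a finite filtration with factors $\mathbb ZL'$, where $L'$ lies strictly below $L$. By induction and (F1), every $\mathbb ZL$ is of type $\mathrm{FP}_n$. Dually, so is every $\mathbb ZR$.

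Now let $L,R,J,G$ be as in (G2), and put $W=\mathbb ZL\otimes\mathbb ZR$. The tensor product of projective resolutions of $\mathbb ZL$ and $\mathbb ZR$ is a projective bimodule resolution of $W$, since all the modules involved are free over $\mathbb Z$. So $W$ is of type $\mathrm{FP}_n$.

The action in (G2) makes $W$ a free right $\mathbb ZG$-module. It commutes with the bimodule structure, since $ml\in L$ if and only if $mlg\in L$, and dually. Multiplication $W\to\mathbb ZJ$ is a bimodule map: if $ml\notin L$, then $ml$ and $mlr$ lie strictly below $J$ by (G1), and dually. Thus (G2) gives an isomorphism of bimodules

$$W\otimes_{\mathbb ZG}\mathbb Z\cong\mathbb ZJ.$$

Apply the exact functor $W\otimes_{\mathbb ZG}-$ to a free resolution of $\mathbb Z$ that is finitely generated in degrees $\le n$. The result is a resolution of $\mathbb ZJ$ whose terms in those degrees are finite sums of copies of $W$. By (F1), $\mathbb ZJ$ is of type $\mathrm{FP}_n$. So is $\Lambda$, which has a finite filtration with factors $\mathbb ZJ$. ∎

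## 6. Proofs of the theorems

*Proof of Theorem C.* (a)⇒(b). The cosets of a maximal subgroup are the finitely many $\mathcal H$-classes in its $\mathcal R$-class. Apply Proposition 1.

(b)⇒(c). Apply (K1) and Proposition 3.

(c)⇒(a). Take any finite presentation of $M$. By (K2) and (F2), the bimodule $H_1(D)$ is finitely generated, so it is generated by the classes of a finite set $X'$ of closed paths. Let $X$ be as in Proposition 2. Every component of $D_{X\cup X'}$ has abelian fundamental group and trivial first homology, so it is simply connected. Thus $X\cup X'$ is a finite homotopy base. ∎

*Proof of Theorems A and B.* A group is a regular monoid with one left ideal and one right ideal. So Theorem C contains the theorem of Cremanns and Otto [4]: a group has FDT if and only if it is finitely presented and of type $\mathrm{FP}_3$. With this, the last sentence of Proposition 1 is Theorem A, and the equivalence (a)⇔(b) is Theorem B. ∎

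**Remark on semigroups.** The results of [5] are also stated for semigroups and semigroup presentations. Let $S^1$ be $S$ with a new identity adjoined. A semigroup presentation of $S$ is a monoid presentation of $S^1$, with the same Squier complex apart from one isolated vertex. Passing to $S^1$ preserves regularity, finiteness of the number of one-sided ideals, and translational indices. It adds one trivial maximal subgroup. Since Theorem C covers every finite presentation, the semigroup versions follow by applying our results to $S^1$ and $G^1$.

## Appendix A. Proofs of the two quoted results

*Proof of (K1).* Choose one idempotent $e$ in each $\mathcal J$-class, with classes $L_e,R_e$ and maximal subgroup $G_e$. Choose a finite semigroup presentation of $G_e$ on an alphabet $A_e$, and transversals $P_e$ for $L_e/G_e$ and $Q_e$ for $G_e\backslash R_e$. Let $A$ be the disjoint union of all the finite sets $A_e,P_e,Q_e$.

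Call the words in $P_eA_e^+Q_e$ *normal of type $e$*. By (G2), each element of $M$ is represented by a normal word, uniquely up to the relations of the groups $G_e$. To those relations add the following finitely many, chosen to hold in $M$:

1. for each word of length at most $2$, a relation equating it with a normal word;
2. for each $a\in A$ and $l\in P_f$ with $\overline{al}\in L_f$, a relation $al=l'z$ with $l'\in P_f$ and $z\in A_f^+$.

It suffices to convert every word to a normal word. By (1.) and induction on length, we need only treat $lwra$, where $lwr$ is normal of type $e$ and $a\in A$. Use (1.) to replace $ra$ by a normal word $l'w'r'$, of type $f$ say.

In $M$ we have $l'\mathrel{\mathcal R}ra$, so $el'=l'$. Since $lw\mathrel{\mathcal L}e$, it follows that $lwl'\mathrel{\mathcal L}l'$. Hence $ul'\in L_f$ for every suffix $u$ of $lw$. As $L_f$ is invariant under right multiplication by $G_f$, the relations (2.) now move the $P_f$-letter to the left end of the word, one step at a time. The result is normal of type $f$. ∎

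*Proof of (K2).* Put $F=\mathbb ZA^*$ and $I=\ker(F\to\Lambda)$. The sequence

$$0\to F\otimes\mathbb ZA\otimes F\to F\otimes F\to F\to0,\qquad u\otimes a\otimes v\mapsto ua\otimes v-u\otimes av,$$

is exact: over each word it is the augmented chain complex of a subdivided interval. It splits as a sequence of left $F$-modules. Applying $\Lambda\otimes_F-$ therefore gives a free resolution of length one of the right $F$-module $\Lambda$. In particular, $I$ is a projective right $F$-module. Computing the bimodule $\operatorname{Tor}_1^F(\Lambda,\Lambda)=I/I^2$ from this resolution gives the exact sequence

$$0\to I/I^2\to\Lambda A\Lambda\to\Lambda\otimes\Lambda\to\Lambda\to0.$$

The chain group $C=C_1(D)$ is the free $F$-bimodule on $\Omega$, and $\partial\colon C\to C_0(D)=F$ has image $I$. Let $Z$ be its kernel. By (1), the group $B$ of boundaries is spanned by the elements $(\partial x)y-x(\partial y)$ with $x,y\in C$. The induced surjection

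$$\Lambda\Omega\Lambda=C/(IC+CI)\longrightarrow I/I^2$$

has kernel $Z/\big(Z\cap(IC+CI)\big)$. It remains to show that $Z\cap(IC+CI)=B$.

The description of $B$ gives $IC+CI=B+CI$ and $ZI\subseteq B\subseteq Z$. Since $I$ is projective, $Z$ is a direct summand of the right $F$-module $C$, so $Z\cap CI=ZI$. Therefore

$$Z\cap(IC+CI)=B+(Z\cap CI)=B.\qquad∎$$

## Appendix B. An explicit homotopy base for any subgroup

Gray and Malheiro also write down a presentation and a homotopy base for a subgroup of arbitrary index. Proposition 1 gives these too.

**A criterion for groups.** Take any monoid presentation of a group, with Cayley complex $Y'$. This is the complex of §3 when $M=G$. *If the cycles $c_g(x)$, with $x\in X'$, span $H_2(Y')$, then $X'$ is a homotopy base.*

To see this, note that within one component of $D$, the element $\bar v$ in an edge $u\rho v$ is determined by $\bar u$ and $\rho$. So by (K2), $c_1$ embeds the first homology of that component in $H_2(Y')$. By (2), the translates $uxv$ lying in the component therefore span its first homology. Its fundamental group is abelian, by the last paragraph of the proof of Proposition 2 with $h=k=1$ and $X$ empty. This proves the criterion.

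**The presentation.** Return to §3, with $X$ a homotopy base for $M$. Let $\Sigma$ be the set of edges of $G\backslash Y$, and let $\phi(r,w)\in\Sigma^*$ be the image of the path $(r,w)$. This directed graph is strongly connected, so it has a spanning tree $T$ directed away from the base vertex $G$. Put $\varepsilon=\phi(e,\hat e)$. Let $N$ be the monoid with generators $\Sigma$ and relations

$$\phi(r,\rho_+)=\phi(r,\rho_-)\ \ (\text{one per 2-cell of }G\backslash Y),\qquad b=1\ \ (b\in T),\qquad\varepsilon=1.$$

The map $g\mapsto\phi(e,\hat g)$ is a monoid homomorphism $G\to N$. Its image contains every directed loop at the base vertex, since $\phi(e,w)=\phi(e,\hat ew)$ in $N$. So these loops are units. Prefixing a path in $T$ shows that every directed path to the base vertex is a unit, and hence so is every edge. Thus $N$ is a group. As $\varepsilon$ is null-homotopic in $G\backslash Y$, we obtain $N=\pi_1(G\backslash Y)=G$.

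**The base.** The map $\phi(r,-)$ rewrites derivations edge by edge: the edge $u\rho v$ becomes an application of the relation belonging to the cell $(r\bar u,\rho)$. Rewriting a derivation $\hat e\hat e\to\hat e$ from $e$ gives a path $\varepsilon\varepsilon\to\varepsilon$. Close it up by one application of $\varepsilon=1$, and call the result $x_0$.

*The paths $\phi(r,x)$, one for each coset $Gr$ and each $x\in X$ with $r\bar x\in R$, together with the single path $x_0$, form a homotopy base for this presentation of $G$.*

Indeed, omit the cell $\varepsilon=1$ from the presentation complex. The natural map from $G\backslash Y$ to what remains is a homotopy equivalence, since collapsing $T$ in the source and the discs $b=1$ in the target gives the same complex. Its lift sends $c_r(x)$ to a translate of $c_1(\phi(r,x))$. By Proposition 1, these translates span the 2-cycles of $Y'$ that involve no $\varepsilon$-cell. The cycle $c_1(x_0)$ involves exactly one $\varepsilon$-cell, with coefficient $\pm1$, so its translates remove the $\varepsilon$-cells from any cycle. The criterion applies. ∎
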